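\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\mypar}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\F}{\mathbb F}
\newcommand{\ns}{\mathit{ns}}
\newcommand{\val}{\mathit{val}}
\newcommand{\any}{\mathit{any}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\con}{\mathit{con}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptime}{\texttt{P}}
\newcommand{\np}{\texttt{NP}}
\newcommand{\pspace}{\texttt{PSPACE}}
\newcommand{\exptime}{\texttt{EXPTIME}}

\title{Exponential Inapproximability of\\ Tree Automata Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how close a polynomial-time algorithm can come to the smallest
nondeterministic tree automaton for a given language. For every such algorithm
and every $\eps>0$, there are infinitely many inputs of size $N$ that have an
equivalent automaton of size $O(\log N)$, but on which the algorithm returns at
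least $N^{1-\eps}$ states. The result needs no complexity-theoretic assumption.
It holds over a fixed alphabet, and even if the input is a minimal deterministic
automaton. Since such an input is at most exponentially larger than the optimum,
the best possible guarantee for it is $2^{\Theta(\mathrm{opt})}$ states.

We also show that minimizing the number of nondeterministic states is
\exptime-complete for deterministic input. For word automata, we obtain a gap
between $O(\log N)$ and $N-N^{\eps}$ states under the Exponential Time
Hypothesis.
\end{abstract}

\section{Introduction}\label{sec:introduction}

\mypar{Background.}
Nondeterministic tree automata (NTA) can be exponentially smaller than
deterministic bottom-up ones (DTA) \cite{tata}. Verification tools therefore
keep their automata nondeterministic and try to shrink them between operations.
The usual methods rely on simulation preorders \cite{ABHKV08,CM13}. Almeida,
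Hol\'{\i}k and Mayr \cite{AHM16} combine quotienting and transition pruning with
lookahead simulations, which approximate language inclusion in polynomial time.
Their algorithm is very effective in experiments, but no bound is given on how
far its output is from a smallest automaton. We ask whether any efficient
reduction algorithm can have such a bound.

\mypar{Hardness of Reduction.}
One obstacle is well understood. A universal automaton is equivalent to one with
a single state, so a good reduction algorithm would decide universality. Along
these lines, Gramlich and Schnitger \cite{GS07} show that nondeterministic word
automata (NFA) of size $N$ cannot be minimized within a factor $o(N)$ unless
$\ptime=\pspace$. On trees, universality is \exptime-complete
\cite{Seidl90,tata}, so this obstacle is unconditional.

This argument only says that the language of the input is hard to analyze. It
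does not apply to deterministic input, where universality, inclusion and
equivalence are easy and the sole task is to find a good use of nondeterminism.
For word automata with deterministic input (DFA), exact minimization is
\pspace-complete \cite{JR93}. Assuming $\ptime\neq\np$, polynomial approximation
factors up to $N^{1-\eps}$ are excluded through the biclique cover problem
\cite{GH07,CHHK14}; see \cite{GHW20} for related bounds on finite languages.
A gap between polylogarithmic and polynomial size follows from the existence of
strong pseudorandom functions \cite{GS07}. For DTA input we know of no earlier
lower bound beyond these conditional ones, which trees inherit from words.

\mypar{Our contribution.}
We show that the gap is exponential, and that on trees this can be proved
without assumptions.
\begin{enumerate}
\item Every polynomial-time reduction algorithm returns at least $N^{1-\eps}$
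states on infinitely many minimal DTA of size $N$ that have an equivalent NTA of
size $O(\log N)$ (Theorem~\ref{thm:main}). Size counts both states and
transitions. By the subset construction, $O(\log N)$ is best possible.
\item Given a DTA of size $N$, it is \exptime-hard to distinguish an optimum of
at most $N^{\eps}$ from one of at least $N^{1-\eps}$. The exact problem is
\exptime-complete (Theorem~\ref{thm:exptime}).
\item Under the Exponential Time Hypothesis, the first result also holds for DFA
with $N$ states, with $N-N^{\eps}$ in place of $N^{1-\eps}$
(Theorem~\ref{thm:words}).
\end{enumerate}

As in \cite{GS07}, we start from the universality problem for an automaton $B$.
The difficulty is that we must produce a deterministic automaton, and
determinizing $B$ is as expensive as deciding its universality. We attach to
each node of a tree a word that encodes an element of a large finite field.
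A nonzero element permits only a few states of $B$ at that node, which keeps the
subset construction small. The element $0$ permits all states, and our DTA
accepts trees that contain it without simulating $B$.

If $B$ is universal, this shortcut does no harm and the language has a tiny NTA.
If $B$ rejects a tree, then an NTA must distinguish zero from nonzero labels on
that tree. The main step is to show that this needs many states, even though the
automaton may run different tests at exponentially many nodes
(Section~\ref{sec:lower}).

\section{Tree Automata and Universality}\label{sec:prelim}

\mypar{Tree automata.}
We write $[k]=\{1,\dots,k\}$ and take logarithms to base $2$. Trees are finite,
and all symbols have rank at most $2$. Two nodes are \emph{adjacent} if one is a
child of the other, so each node is adjacent to at most three others.

An NTA $A=(\Sigma,Q,\delta,I)$ has states $Q$, initial states $I\subseteq Q$,
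and a set $\delta$ of rules $q\to\sigma(q_1,\dots,q_r)$, where $r$ is the rank
of $\sigma\in\Sigma$. A \emph{run} assigns states to the nodes of a tree so that
each node and its children match a rule. A state $q$ \emph{accepts} a tree if
some run has $q$ at the root, and the run is \emph{accepting} if $q\in I$. The
language $L(A)$ consists of the trees with an accepting run. We call $A$
\emph{universal} if $L(A)$ contains all trees over $\Sigma$. The \emph{size} of
$A$ is $|A|=|Q|+|\delta|$, and $\ns(L)$ is the least number of states of an NTA
for $L$.

A DTA is an NTA in which no two rules have the same right-hand side. Removing
useless states and merging equivalent ones turns a DTA into the \emph{minimal}
DTA of its language $L$. This takes polynomial time, does not increase the size,
and leaves at most $2^{\ns(L)}$ states \cite{tata}.

\mypar{Reduction algorithms.}
A \emph{reduction algorithm} is a deterministic algorithm that maps each DTA to
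an NTA with the same language. Any algorithm for reducing NTA is one in
particular. Nothing is assumed about how it works.

\mypar{Universality.}
We need the hardness of universality with an exponent that is linear in the size
of the automaton. This follows from the time hierarchy theorem by a standard
encoding, given in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:univ}
There are a ranked alphabet $\Sigma$ and a constant $\alpha>0$ such that
universality of NTA $B$ over $\Sigma$ is \exptime-hard and cannot be decided in
time $O(2^{\alpha|B|})$.
\end{lemma}

We fix $\Sigma$ and $\alpha$. Let $\Gamma$ extend $\Sigma$ by four new symbols:
$e$ of rank $0$, $a$ and $b$ of rank $1$, and $f$ of rank $2$.

\section{Labels and Linear Tests}\label{sec:labels}

\mypar{Labels.}
Call $m$ \emph{admissible} if $m=2\cdot3^j$ for some $j\ge0$. Then
$X^m+X^{m/2}+1$ is irreducible over $\F_2$ \cite{vanLint}. Let $F$ be the field
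with $2^m$ elements that it defines, and let $\omega$ be the class of $X$. Then
$\omega^{3m/2}=1$, and any $m$ consecutive powers of $\omega$ form a basis of
$F$. All linear algebra is over $\F_2$.

Words over $\{a,b\}$ act on $F$ from left to right: $a$ maps $y$ to $\omega y$,
and $b$ maps $y$ to $y+1$. The \emph{value} $\val(w)$ is the image of $0$ under
$w$. A word \emph{adds} $x$ if it maps every $y$ to $y+x$. For $0\le\tau<m$, the
word $a^{3m/2-\tau}ba^{\tau}$ adds $\omega^\tau$. By concatenation, for each
$x\in F$ we can fix a word $u_x$ that adds $x$.

A \emph{label} is a tree over $\{e,a,b\}$. We identify it with the word over
$\{a,b\}$ that is read from its leaf $e$ upward.

\mypar{Tests.}
Fix a nonzero linear map $\lambda:F\to\F_2$, and let
$x[\tau]=\lambda(\omega^\tau x)$ for $\tau\in[m]$. The linear map
$x\mapsto(x[1],\dots,x[m])$ is bijective: if it sends $x$ to zero, then
$\lambda$ vanishes on $Fx$, so $x=0$. For $c\le m$ let
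$\pi_c(x)=(x[1],\dots,x[c])$.

\begin{lemma}\label{lem:test}
Let $G\subseteq F$ be closed under multiplication by $\omega$. There is an NTA
of size at most $4\cdot2^c|G|$ that has, for all $g\in G$ and $z\in\F_2^c$, a
state accepting exactly the labels $w$ with $\pi_c(g\cdot\val(w))=z$.
\end{lemma}
\begin{proof}
Take states $[g,z]$ and rules $[g,0]\to e$, $[g,z]\to a([g\omega,z])$ and
$[g,z]\to b([g,z+\pi_c(g)])$. The claim follows by induction on $|w|$.
\qed
\end{proof}

We need $k$ such tests of which every nonzero value passes only a few. They form
a quasi-cyclic code in the style of the Wozencraft ensemble
\cite{Massey63,Kasami74}. We find it by conditional expectations, as in
\cite{PR11}. Many tests share one orbit under $\omega$, which keeps the
automaton linear in $k$ when $m=\Theta(k)$.

\begin{lemma}\label{lem:code}
For every $\eta\in(0,1)$ there is a constant $C$ with the following property.
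Given $k$ and an admissible $m$ with $C\log k\le m\le k$, one can compute
subspaces $V_1,\dots,V_k$ of $F$ and a number $d\le\eta m$ such that:
\begin{enumerate}
\item[(a)] for $x\ne0$, the set $Z(x)=\{i\in[k]\mid x\in V_i\}$ has at most $d$
elements;
\item[(b)] there are at most $2^{\eta m}$ pairs $(S,Z)$ with
$S\subseteq Z\subseteq[k]$ and $|Z|\le d$;
\item[(c)] some NTA of size at most $k(4k/m)^{3C}$ has states $p_1,\dots,p_k$
such that $p_i$ accepts exactly the labels with value in $V_i$.
\end{enumerate}
The computation takes time $2^{O(m)}$, with a constant independent of $\eta$.
\end{lemma}
\begin{proof}
Choose an even $C\ge4$ with $5(1+\log C)/C\le\eta$, and put
\[
c=C\lceil\log(2k/m)\rceil,\qquad \theta=2^{c/2},\qquad d=5m/c .
\]
Then $m\ge C\ge4$, so $C\le c\le C\log(4k/m)\le m$. Also $\theta\ge k/m$ and
$d\le\eta m$.

We take $V_i=\{x\mid\pi_c(g_ix)=0\}$ and choose $g_1,\dots,g_k$ in consecutive
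groups of $\lfloor m/c\rfloor$ elements, where the last group may be shorter.
A group of length $r$ has the form $g,g\omega^c,\dots,g\omega^{(r-1)c}$. Let
$\Phi=\sum_{x\ne0}\theta^{n(x)}$, where $n(x)$ counts the subspaces chosen so far
that contain $x$. Initially $\Phi<2^m$.

If $x\ne0$ and $g$ is uniform in $F$, then $gx$ is uniform in $F$. The $r$ tests
of the group inspect disjoint blocks of coordinates of $gx$. So $x$ passes them
independently, each with probability $\theta^{-2}$. In expectation the group
therefore multiplies $\Phi$ by
$(1+(\theta-1)\theta^{-2})^r\le\exp(r/\theta)$. We try all $g$ and keep one that
minimizes $\Phi$. As $k\le2^m$, the total time is $2^{O(m)}$. At the end,
\[
\theta^{|Z(x)|}\le\Phi\le2^m\exp(k/\theta)\le2^m\exp(m)\le2^{5m/2}
\]
for each $x\neq0$. This proves (a).

For (b), let $\rho=d/(2k)\le1$. The number of pairs is
\[
\sum_{j\le d}\binom kj2^j\le\rho^{-d}(1+2\rho)^k\le(2k/d)^d\exp(d)\le(2ck/m)^d .
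\]
Its logarithm is at most $(5m/c)(c/C+\log c)\le5m(1+\log C)/C\le\eta m$.

For (c), let $G$ be the closure of $\{g_1,\dots,g_k\}$ under multiplication by
$\omega$. There are at most $2ck/m+1$ groups, and each contributes at most
$3m/2$ elements. So $|G|\le4ck$, and Lemma~\ref{lem:test} gives size at most
$16c\,2^ck\le2^{3c}k\le k(4k/m)^{3C}$.
\qed
\end{proof}

\section{Encoding Universality in a Deterministic Automaton}\label{sec:encoding}

This section and the next prove the following theorem.

\begin{theorem}\label{thm:gap}
For every $\eps\in(0,1)$ there is a constant $E$ with the following property.
Given an NTA $B$ over $\Sigma$ of size $k$ and an admissible $m$ with
$E\log k\le m\le k$, one can compute a DTA $A$ over $\Gamma$ with
$2^m\le|A|\le2^{(1+\eps)m}$ such that:
\begin{enumerate}
\item if $B$ is universal, then $L(A)$ has an NTA of size at most $k(4k/m)^E$;
\item if $B$ is not universal, then $\ns(L(A))\ge2^{(1-\eps)m}$.
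\end{enumerate}
The computation takes time $2^{O(m)}$.
\end{theorem}

\mypar{Parameters.}
Let $\beta=\lceil10/\eps\rceil$. Apply Lemma~\ref{lem:code} with
$\eta=1/\beta^2$ to obtain $C$, $d$, the subspaces $V_i$, the sets $Z(x)$ and
the states $p_i$. Note that $Z(0)=[k]$. We take $E\ge\max(C,\beta)$ large enough
for Lemmas~\ref{lem:dta} and~\ref{lem:small}, and number the states of $B$ by
elements of $[k]$.

Divide the $m$ coordinates into $\ell=\lceil m/\beta\rceil$ blocks of length at
most $\beta$. As $m\ge E\ge\beta$, we have
\begin{equation}\label{eq:par}
d\le m/\beta^2<\ell\le2m/\beta\le k .
\end{equation}
Let $P(x)=\{\lceil\tau/\beta\rceil\mid\tau\in[m],\ x[\tau]=1\}\subseteq[\ell]$
be the set of blocks in which $x$ is nonzero. It is empty only for $x=0$.

\mypar{The language.}
A \emph{labelled tree} is a tree $f(w,\sigma(T_1,\dots,T_r))$, where $w$ is a
label, $\sigma\in\Sigma$ has rank $r\geq0$, and $T_1,\dots,T_r$ are labelled
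trees. Erasing the labels and the symbols $f$ leaves a tree over $\Sigma$, the
\emph{skeleton}. For a node $v$ of the skeleton, let $x_v$ be the value of its
label. Let $L$ be the set of labelled trees that satisfy at least one of the
following conditions.
\begin{description}
\item[(L1)] $B$ has an accepting run $\rho$ on the skeleton with
$\rho(v)\in Z(x_v)$ for all $v$.
\item[(L2)] There is a \emph{conflict}: an ordered pair $(u,v)$ of adjacent
skeleton nodes with $Z(x_u)\cap P(x_v)\ne\emptyset$. Either node may be the
parent.
\item[(L3)] $x_v=0$ for some $v$.
\end{description}
Condition (L3) lets a DTA stop simulating $B$ when the sets of states could
become large. Conflicts let a small NTA accept all trees that have both zero and
nonzero values.

\begin{lemma}\label{lem:dta}
A DTA $A$ for $L$ with $2^m\le|A|\le2^{(1+\eps)m}$ can be computed in time
$2^{O(m)}$.
\end{lemma}
\begin{proof}
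A \emph{summary} is either $\top$ or a triple $(S,Z,P)$ with
$S\subseteq Z\subseteq[k]$, $|Z|\le d$ and $P\subseteq[\ell]$. By
Lemma~\ref{lem:code}(b) and \eqref{eq:par}, the number $M$ of summaries is at
most $1+2^{\eta m+\ell}\le2^{4m/\beta}$.

The states of $A$ are the elements of $F$, the summaries, and the tuples
$\langle\sigma,s_1,\dots,s_r\rangle$ of a symbol $\sigma\in\Sigma$ of rank $r$
and $r$ summaries. We describe $A$ bottom-up. On a label it computes the value.
At $\sigma\in\Sigma$ it forms the tuple of $\sigma$ and the summaries of the
children. At $f$, with children in states $x\in F$ and
$\langle\sigma,s_1,\dots,s_r\rangle$, it enters $\top$ in three cases:
\begin{itemize}
\item $x=0$;
\item some $s_j$ is $\top$;
\item some $s_j=(S_j,Z_j,P_j)$ has $Z_j\cap P(x)\ne\emptyset$ or
$Z(x)\cap P_j\ne\emptyset$.
\end{itemize}
Otherwise it enters $(S,Z(x),P(x))$, where
\[
S=\{i\in Z(x)\mid B\text{ has a rule }i\to\sigma(i_1,\dots,i_r)
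\text{ with all }i_j\in S_j\}.
\]
This triple is a summary by Lemma~\ref{lem:code}(a). There are no other rules.

By induction, exactly the labelled trees reach a summary, and they reach $\top$
iff (L2) or (L3) holds. In the remaining case, $S$ is the set of root states of
the runs $\rho$ of $B$ with $\rho(v)\in Z(x_v)$ for all $v$. We take as initial
states $\top$ and the triples whose $S$ contains an initial state of $B$. Then
$L(A)=L$.

The size of $A$ is at least $2^m$ and at most
$O(2^mM^2)=O(2^{(1+0.8\eps)m})$. Since $m\ge E$, this is at most
$2^{(1+\eps)m}$ for large $E$. All rules can be listed in time $2^{O(m)}$.
\qed
\end{proof}

\begin{lemma}\label{lem:small}
If $B$ is universal, then $L$ has an NTA of size at most $k(4k/m)^E$.
\end{lemma}
\begin{proof}
First we show that (L3) implies (L1) or (L2). If all values are $0$, then any
accepting run of $B$ on the skeleton witnesses (L1), and such a run exists by
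universality. Otherwise there are adjacent nodes with $x_u=0\ne x_v$. Then
$\emptyset\ne P(x_v)\subseteq[k]=Z(x_u)$, which is a conflict. So it suffices to
take the union of automata for (L1) and (L2).

For (L1), use the states $p_i$ and two states $i,i'$ for each state $i$ of $B$.
Add the rules $i\to f(p_i,i')$, and a rule $i'\to\sigma(i_1,\dots,i_r)$ for each
rule $i\to\sigma(i_1,\dots,i_r)$ of $B$. The initial states are those of $B$.

For (L2), apply Lemma~\ref{lem:test} with $c=1$ to the powers of $\omega$. At a
cost of $O(m)$, it gives states $o_\tau$ that accept the labels whose value $x$
has $x[\tau]=1$. With $O(1)$ rules we obtain states $\lab$, $\any$ and $\any'$.
They accept, respectively, all labels, all labelled trees, and all trees
$\sigma(T_1,\dots,T_r)$ with $\sigma\in\Sigma$ and labelled trees $T_j$.
Let $\sigma(\cdots q\cdots)$ range over the right-hand sides with
$\sigma\in\Sigma$ that have $q$ in one position and $\any$ in the other, if
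there is one. The initial state $\con$ searches for the upper node of a conflict
by the rules
\[
\con\to f(\lab,\con'),\qquad \con'\to\sigma(\cdots\con\cdots).
\]
For each $\tau\in[m]$ and each of the two orderings $(p,p')$ of the states
$p_{\lceil\tau/\beta\rceil}$ and $o_\tau$, add new states $q,q'$ and the rules
\[
\con\to f(p,q'),\qquad q'\to\sigma(\cdots q\cdots),\qquad q\to f(p',\any').
\]
This accepts exactly the labelled trees with a conflict. The total size is
$k(4k/m)^{3C}+O(k+m)$. Since $4k/m\ge4$, this is at most $k(4k/m)^E$ for large
$E$.
\qed
\end{proof}

\section{Lower Bounds on Nondeterministic States}\label{sec:lower}

We first show that a small automaton that accepts a long label of value $0$ also
accepts labels with all values in a large subspace. We then choose nonzero
values from these subspaces, at all nodes at once, without creating a conflict.

\begin{lemma}\label{lem:pump}
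For every $s\ge1$ there is a label $w_s$ of value $0$ with the following
property. If a state $q$ of an NTA with $s$ states accepts $w_s$, then there is
a subspace $W\subseteq F$ with $\dim W\ge m-\log s$ such that, for each
$x\in W$, the state $q$ accepts a label of value $x$.
\end{lemma}
\begin{proof}
Let $y$ be the concatenation of the words $u_xu_x$ over all $x\in F$. Then $y$
adds $0$, and for each $x$ it has a prefix $z_x$ that adds $x$. Let $w_s=y^s$.

Read a run on $w_s$ with root state $q$ as a path from the leaf upward. Two of
the states reached after $y^0,\dots,y^s$ coincide. So the path contains a loop
that reads $y^j$ at some state $p$, with $j\ge1$. Let $W$ be the set of all $x$
such that some word that adds $x$ leads from $p$ to $p$. It contains $0$ and is
closed under addition, so it is a subspace. Inserting such a word at the start
of the loop gives a label of value $x$ that $q$ accepts.

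It remains to bound the index of $W$. Write $y^j=z_xz'_x$. Then $z'_x$ also adds
$x$. If the loop is in the same state after $z_x$ and after $z_{x'}$, then
$z_xz'_{x'}$ leads from $p$ to $p$, and so $x+x'\in W$. Hence $W$ has at most
$s$ cosets in $F$.
\qed
\end{proof}

A nonzero value $x_u$ imposes at most $\beta d$ linear conditions on each
adjacent value. However, the conditions go in both directions, so the values
cannot simply be chosen one after another. Instead we first fix the sets
$Z(x_v)\cap[\ell]$ and then realize them exactly. For this we use the following
form of Rado's theorem \cite{Rado42}: \emph{if finitely many subspaces
$\Lambda_j$ of a vector space satisfy $\dim\sum_{j\in J}\Lambda_j\ge|J|$ for
every set $J$ of indices, then there are linearly independent vectors
$\mu_j\in\Lambda_j$.}

\begin{lemma}\label{lem:choice}
Suppose that each node $v$ of a tree over $\Sigma$ is given a subspace
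$W_v\subseteq F$ with $\dim W_v\ge6m/\beta$. Then there are nonzero values
$x_v\in W_v$ without a conflict.
\end{lemma}
\begin{proof}
For $K\subseteq[\ell]$ define the subspaces
\[
V_K=\bigcap_{j\in K}V_j,\qquad U_K=\{x\in F\mid P(x)\cap K=\emptyset\},
\]
where $V_\emptyset=F$. The codimension of $U_K$ in $F$ is at most $\beta|K|$.
Given a set $K_v\subseteq[\ell]$ for each node $v$, put
\[
W'_v=W_v\cap\bigcap_{u\text{ adjacent to }v}U_{K_u},\qquad
Y_v=W'_v\cap V_{K_v}.
\]
Call the family $(K_v)_v$ \emph{good} if, for all $v$,
\begin{equation}\label{eq:good}
|K_v|\le d\qquad\text{and}\qquad\dim W'_v-\dim Y_v\le|K_v| .
\end{equation}
The family of empty sets is good. Fix a good family that maximizes
$\sum_v|K_v|$. Each node has at most three adjacent nodes, so \eqref{eq:par}
gives
\begin{equation}\label{eq:dim}
\dim W'_v\ge6m/\beta-3\beta d\ge3m/\beta>\ell .
\end{equation}
We claim the following property.
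\begin{itemize}
\item[(C)] For all $v$ and $J\subseteq[\ell]\setminus K_v$, we have
$\dim Y_v-\dim(Y_v\cap V_J)\ge|J|$.
\end{itemize}
Suppose that (C) fails for $v$ and $J$. Then $J\neq\emptyset$. Let
$K=K_v\cup J$. By \eqref{eq:good}, the codimension of $W'_v\cap V_K$ in $W'_v$
is less than $|K|\le\ell$. By \eqref{eq:dim}, this subspace contains some
$x\ne0$. Then $K\subseteq Z(x)$, so $|K|\le d$ by Lemma~\ref{lem:code}(a).

Now replace $K_v$ by $K$. This leaves $W'_v$ unchanged, so \eqref{eq:good} holds
at $v$. For $u\ne v$, the set $K_u$ is unchanged and $W'_u$ can only shrink. The
difference $\dim W'_u-\dim Y_u$ is the dimension of the image of $W'_u$ in
$F/V_{K_u}$, so it does not increase. Thus the new family is good, which
contradicts maximality. This proves (C).

Fix $v$. For $j\in[\ell]\setminus K_v$, let $\Lambda_j$ be the space of linear
forms on $Y_v$ that vanish on $Y_v\cap V_j$. Then $\sum_{j\in J}\Lambda_j$ is the
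space of forms that vanish on $Y_v\cap V_J$. By (C), its dimension is at least
$|J|$. Rado's theorem gives linearly independent forms $\mu_j\in\Lambda_j$.
Hence there is $x_v\in Y_v$ with $\mu_j(x_v)=1$ for all
$j\in[\ell]\setminus K_v$. This element lies in $V_{K_v}$ and in no other $V_j$
with $j\le\ell$, so
\[
Z(x_v)\cap[\ell]=K_v .
\]
Since $|K_v|\le d<\ell$, we have $x_v\ne0$.

Finally, let $u$ and $v$ be adjacent. Then $x_v\in W'_v\subseteq U_{K_u}$, and
therefore $Z(x_u)\cap P(x_v)=K_u\cap P(x_v)=\emptyset$.
\qed
\end{proof}

\begin{lemma}\label{lem:large}
If $B$ is not universal, then $\ns(L)\ge2^{(1-\eps)m}$.
\end{lemma}
\begin{proof}
Let $t$ be a tree over $\Sigma$ that $B$ rejects. Suppose that an NTA $A'$ with
$s<2^{(1-\eps)m}$ states accepts $L$. Attach the label $w_s$ to every node of
$t$. The resulting tree satisfies (L3), so $A'$ has an accepting run on it. Let
$q_v$ be the state of this run at the root of the label of $v$.
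Lemma~\ref{lem:pump}, applied to $q_v$, gives a subspace $W_v$ of dimension more
than $\eps m\ge10m/\beta$.

Choose $x_v\in W_v$ by Lemma~\ref{lem:choice}. For each $v$, replace its label
by one of value $x_v$ that $q_v$ accepts. The labels are disjoint subtrees, so
$A'$ accepts the new tree. But this tree has no conflict and no value $0$, and
$B$ has no accepting run on its skeleton. So it is not in $L$, a contradiction.
\qed
\end{proof}

Lemmas~\ref{lem:dta}, \ref{lem:small} and~\ref{lem:large} together prove
Theorem~\ref{thm:gap}.

\section{Limits of Reduction Algorithms}\label{sec:limits}

Taking $m$ to be a small constant fraction of $k$ gives our main result.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and every polynomial-time reduction algorithm $R$, there are
a constant $C$ and infinitely many minimal DTA $A$ over $\Gamma$ such that
$L(A)$ has an NTA of size at most $C\log|A|$, while $R(A)$ has at least
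$|A|^{1-\eps}$ states.
\end{theorem}
\begin{proof}
We may assume $\eps<1$. Let $\eps'=\eps/2$, and let $E$ be the constant of
Theorem~\ref{thm:gap} for $\eps'$. For a rational constant $\gamma\in(0,1)$,
consider the following test on an NTA $B$ over $\Sigma$ of size $k$.

Let $m$ be the largest admissible number with $m\le\gamma k$. For large $k$ it
exists and satisfies $m>\gamma k/3\ge E\log k$. Compute the DTA of
Theorem~\ref{thm:gap} and its minimal DTA $A$. Answer `universal' iff $A$ or
$R(A)$ has fewer than $2^{(1-\eps')m}$ states.

The test takes time $2^{O(m)}$, where the constant in the exponent depends on
$R$ but not on $\gamma$. Fix $\gamma$ so small that the time is
$O(2^{\alpha k})$. By Lemma~\ref{lem:univ}, the test errs on arbitrarily large
$B$, since finitely many errors could be corrected by a table. By
Theorem~\ref{thm:gap}(2), the answer `universal' is always right. So there are
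arbitrarily large universal $B$ for which both $A$ and $R(A)$ have at least
$2^{(1-\eps')m}$ states.

For these $B$ we have $\log|A|\ge m/2\ge\gamma k/6$, so they give infinitely
many $A$. By Theorem~\ref{thm:gap}(1), $L(A)$ has an NTA of size at most
\[
k(12/\gamma)^E\le(6/\gamma)(12/\gamma)^E\log|A| .
\]
Since $|A|\le2^{(1+\eps')m}$, the number of states of $R(A)$ is at least
$|A|^{(1-\eps')/(1+\eps')}\ge|A|^{1-\eps}$.
\qed
\end{proof}

The proof uses only the number of states of $R(A)$. It therefore also applies to
algorithms that merely output an upper bound on $\ns(L(A))$.

\begin{corollary}\label{cor:guarantee}
Some polynomial-time reduction algorithm always returns at most $2^{n}$ states,
where $n=\ns(L(A))$. None always returns at most $2^{o(n)}$ states, or even at
most $|A|^{1-\eps}\cdot2^{o(n)}$ states for a fixed $\eps\in(0,1)$.
\end{corollary}
\begin{proof}
For the first claim, return the minimal DTA. For the second, apply
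Theorem~\ref{thm:main} with $\eps/2$. On its inputs $2^{o(n)}=|A|^{o(1)}$.
\qed
\end{proof}

\begin{remark}\label{rem:constant}
A version of Theorem~\ref{thm:main} with $C$ independent of $R$ would imply
$\ptime\ne\np$. For fixed $C$, an NTA of size at most $C\log|A|$ can be
determinized and compared with $A$ in polynomial time. If $\ptime=\np$, an
equivalent NTA of this size can thus be found in polynomial time whenever it
exists.
\end{remark}

Taking $m$ logarithmic in $k$ gives a polynomial-time reduction.

\begin{theorem}\label{thm:exptime}
For every $\eps\in(0,1/2)$, it is \exptime-hard to distinguish DTA $A$ over
$\Gamma$ that have an equivalent NTA of size at most $|A|^{\eps}$ from those with
$\ns(L(A))\ge|A|^{1-\eps}$. Given a DTA $A$ over $\Gamma$ and a number $s$,
deciding whether $\ns(L(A))\le s$ is \exptime-complete.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:gap} with $\eps/2$ and the least admissible
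$m\ge(E+1)(\log k)/\eps$. For large $k$ we have $4\le m\le k$, and the time
$2^{O(m)}$ is polynomial in $k$. If $B$ is universal, then $L(A)$ has an NTA of
size at most $k^{E+1}\le2^{\eps m}\le|A|^{\eps}$. Otherwise
$\ns(L(A))\ge2^{(1-\eps/2)m}\ge|A|^{1-\eps}$. Both hardness claims now follow
from Lemma~\ref{lem:univ}.

For membership we may assume $s\le|A|$. There are $2^{O(s^3)}$ automata over
$\Gamma$ with at most $s$ states, and each can be compared with $A$ in
exponential time.
\qed
\end{proof}

\section{Word Automata}\label{sec:words}

On words, minimization is in \pspace, so an unconditional analogue of
Theorem~\ref{thm:main} would separate \ptime\ from \pspace. We assume the
Exponential Time Hypothesis (ETH). By the sparsification lemma \cite{IPZ01}, it
says that for some $\alpha_0>0$, satisfiability of 3-CNF formulas with $M$
literal occurrences cannot be decided in time $O(2^{\alpha_0M})$.

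A \emph{multi-entry DFA} is an NFA with any number of initial states and exactly
one successor for each state and letter. The next lemma is proved in
Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:eth}
Under ETH there is $\alpha'>0$ such that universality of multi-entry DFA with
$k$ states over $\{a,b,\#\}$ cannot be decided in time $O(2^{\alpha'k})$.
\end{lemma}

In a multi-entry DFA the set of current states never grows in cardinality. So a
single label suffices, conflicts are not needed, and the gap becomes wider.

\begin{theorem}\label{thm:words}
Assume ETH. Let $\eps\in(0,1)$, and let $R$ be a polynomial-time algorithm that
maps DFA to equivalent NFA. There are a constant $C$ and infinitely many minimal
DFA $A$ over $\{a,b,\#\}$ such that, if $A$ has $N$ states, then $L(A)$ has an
NFA of size at most $C\log N$, while $R(A)$ has at least $N-N^{\eps}$ states.
\end{theorem}
\begin{proof}
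Let $B$ be a multi-entry DFA with states $[k]$ and initial states $I$, where $k$
is large. Let $m$ be the largest admissible number with $m\le\gamma k$, for a
small constant $\gamma$. Apply Lemma~\ref{lem:code} with $\eta=\eps/2$. Let $L$
consist of the words $w\#u$, with $w\in\{a,b\}^*$ and $u\in\{a,b,\#\}^*$, such
that $\val(w)=0$ or $B$ accepts $u$ from some state in $I\cap Z(\val(w))$.

A DFA for $L$ first computes $x=\val(w)$. If $x=0$, it enters an accepting sink
at the first $\#$. Otherwise it follows the images of $I\cap Z(x)$ in $B$, which
have at most $d$ elements. By Lemma~\ref{lem:code}(b), the minimal DFA $A$ for
$L$ has $N\le2^m+2^{\eps m/2}+1$ states. It can be computed in time $2^{O(m)}$.

If $B$ is universal, the condition $\val(w)=0$ is redundant, since $Z(0)=[k]$.
Read the automaton of Lemma~\ref{lem:code}(c) upward as an NFA, and add a
$\#$-transition from $p_i$ to the state $i$ of $B$ for each $i\in I$. With the
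final states of $B$, this is an NFA for $L$ of size $O(k)$, for fixed $\gamma$
and $\eps$.

If $B$ rejects a word $u$, then $u_xu_y\#u\in L$ iff $x=y$. In any NFA for $L$,
accepting runs on the words $u_xu_x\#u$ must therefore be in pairwise different
states after the prefixes $u_x$. So the NFA has at least $2^m$ states. (This is
the fooling set argument \cite{Birget92}.)

Now answer `universal' iff $A$ or $R(A)$ has fewer than $2^m$ states. For small
$\gamma$ this takes time $O(2^{\alpha'k})$, and the answer `universal' is always
right. By Lemma~\ref{lem:eth}, there are arbitrarily large universal $B$ for
which $A$ and $R(A)$ both have at least $2^m$ states. For these, $k=O(\log N)$,
and $N-N^\eps\le2^m$ once $m$ is large.
\qed
\end{proof}

\section{Summary and Conclusion}\label{sec:conclusion}

Table~\ref{tab:summary} collects the results. In the worst case, no
polynomial-time method recovers an exponential saving from nondeterminism, even
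when it is given the minimal deterministic automaton. For trees this covers
quotienting and pruning with any fixed lookahead, and also every polynomial-time
technique that may be added to them. The success of such methods in \cite{AHM16}
must therefore rest on the structure of the automata to which they are applied.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|l}
Input & Optimum & Indistinguishable from & Status\\\hline
DTA of size $N$ & $O(\log N)$ & $N^{1-\eps}$ &
unconditional (Theorem~\ref{thm:main})\\
DTA of size $N$ & $N^{\eps}$ & $N^{1-\eps}$ &
\exptime-hard (Theorem~\ref{thm:exptime})\\
DFA with $N$ states & $O(\log N)$ & $N-N^{\eps}$ &
under ETH (Theorem~\ref{thm:words})
\end{tabular}
\medskip
\caption{Gaps that cannot be closed in polynomial time. The constants in
$O(\log N)$ depend on $\eps$ and on the algorithm.}
\label{tab:summary}
\end{table}

We leave two questions open. Can the bound for trees be raised to $(1-o(1))N$,
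as for words? And can the constant in $O(\log N)$ be made independent of the
algorithm under a standard assumption (cf.\ Remark~\ref{rem:constant})?

\appendix
\section{Proofs of the Universality Bounds}\label{app:proofs}

Both proofs use the familiar idea of an automaton that accepts all incorrect
certificates. We give them because we need a fixed alphabet and linear size.

\mypar{Proof of Lemma~\ref{lem:univ}.}
Fix a language $H$ that is decidable in time $2^{O(n)}$, is \exptime-hard, and
is not decidable in time $O(2^n)$. One can take the disjoint union of a padded
\exptime-complete language and a language from the time hierarchy theorem
\cite{HS65}.

Deterministic time $2^{O(n)}$ equals alternating linear space \cite{CKS81}. So
$H$ is accepted by an alternating one-tape machine that starts on cell $0$ and
stays within the cells $0,\dots,n'-1$, where $n'=O(n)$. We may assume that it has
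exactly two moves, possibly equal, for each nonhalting state $p$ and tape symbol
$g$. The alphabet $\Sigma$ consists of
\begin{itemize}
\item a binary symbol $[p,g]$ for universal $p$, with one child for each move;
\item unary symbols $[p,g,1]$ and $[p,g,2]$ for existential $p$, whose child
belongs to the indicated move;
\item a constant $[p,g]$ for accepting $p$.
\end{itemize}
Fix an input and a tree over $\Sigma$, and assign the initial configuration to
the root. A node with a configuration is \emph{correct} if its symbol shows the
state and the scanned symbol of that configuration. In that case its children
are assigned the corresponding successor configurations. The input is in $H$ iff
there is a tree in which all nodes are correct.

The NTA $B$ has a state $\any$ that accepts all trees, a state
$\langle p\rangle$ for each machine state, and states $\langle i,g\rangle$ with
$i\in\mathbb Z_{n'}$. The state $\langle p\rangle$ asserts that the machine is in
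state $p$. The state $\langle i,g\rangle$ asserts that the cell at offset $i$
from the head, modulo $n'$, contains $g$. The initial states are the assertions
that are true of the initial configuration.

Consider an assertion $q$ and a symbol $\sigma$ that shows $(p,g)$. If
$q=\langle p'\rangle$ with $p'\ne p$, or $q=\langle0,g'\rangle$ with $g'\ne g$,
add the rule $q\to\sigma(\any,\dots,\any)$. Otherwise add one rule for each
child. Suppose that the move of this child enters $p'$, writes $g'$ and shifts
the head by $D$. The rule sends $\any$ to the other child, if there is one. To
this child it sends
\[
\langle p'\rangle\text{ if }q=\langle p\rangle,\qquad
\langle-D,g'\rangle\text{ if }q=\langle0,g\rangle,\qquad
\langle i-D,h\rangle\text{ if }q=\langle i,h\rangle,\ i\ne0 .
\]

If all proper ancestors of a node are correct, then the assertions that $B$ can
send to it are exactly the true ones. So if the tree has an incorrect node, $B$
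accepts by following a suitable assertion to a topmost one. If all nodes are
correct, every run would have to carry a true assertion to a leaf, where no rule
applies. Thus $B$ is universal iff the input is not in $H$.

The automaton is computable in polynomial time, and $|B|\le c_0n$ for a constant
$c_0$ and all $n\ge1$. The lemma follows with $\alpha=1/c_0$.
\qed

\mypar{Proof of Lemma~\ref{lem:eth}.}
Number the literal occurrences of a 3-CNF formula $0,\dots,M-1$, clause by
clause. Call a word \emph{well formed} if it is $u\#u'$ with
$u,u'\in\{a,b\}^M$. We number the positions of $u$ and $u'$ from $0$, and read
an $a$ at position $i$ as `occurrence $i$ is true'. A DFA with $O(M)$ states
accepts the words that are not well formed or in which $u$ leaves some clause
false.

Given $\nu:\mathbb Z_M\to\mathbb Z_M$ and $X\subseteq\mathbb Z_M$, we define a
\emph{comparer} with $O(M)$ states. Its state consists of a counter in
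$\mathbb Z_M$ and constantly many bits. There is an initial state for each
counter value $i$. The counter is decremented after each letter $a$ or $b$.

Before $\#$, the comparer stores the letter that it reads with counter $0$. On a
well-formed word this is letter $i$ of $u$, and at $\#$ the counter is $i$
again. There it sets the counter to $\nu(i)$, and it flips the stored letter if
$i\in X$. The next letter read with counter $0$ is letter $\nu(i)$ of $u'$. The
comparer enters an accepting sink if this letter differs from the stored one,
and a rejecting sink otherwise. All other states are rejecting, and unspecified
transitions lead to the rejecting sink.

We use two comparers. In the first, $\nu$ is the identity and $X=\emptyset$. In
the second, $\nu(i)$ is the cyclically next occurrence of the same variable, and
$i\in X$ iff occurrences $i$ and $\nu(i)$ have opposite signs. The union of the
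DFA and the two comparers is a multi-entry DFA with $O(M)$ states. It rejects
exactly the words $u\#u$ in which $u$ lists the values of the occurrences under a
satisfying assignment. So it is universal iff the formula is unsatisfiable, and
the lemma follows from ETH.
\qed

\end{document}
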